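\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}
\title{The $k$-Dimensional Stable Roommates Problem with Binary and Symmetric Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the $k$-dimensional Stable Roommates problem with binary and symmetric preferences, the vertices of a graph are assigned to rooms of size $k$, and each wishes to share with as many of its neighbours as possible. McKay and Manlove proved that a stable matching always exists when $k=3$. They conjectured that for $k\geq 4$ one need not exist, and that deciding existence is $\NP$-complete. We prove the first part of this conjecture for every $k\geq 5$. We prove the second part for $k=11$ and every $k\geq 13$, even if all agents must be matched. When rooms may have any size up to $k$, we show that the core can be empty and that deciding non-emptiness is $\NP$-complete for every $k\geq 18$, answering a question of Levinger, Hazon, Simola and Azaria. Finally, we construct a graph with no stable partition into two equal rooms, answering a question of Li, Micha, Nikolov and Shah.
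\end{abstract}

\section{Introduction}

The Stable Roommates problem asks for a division of a set of agents into pairs such that no two agents would both rather be together than with their partners. Gale and Shapley \cite{GS} observed in 1962 that there may be no such division, and in 1985 Irving \cite{Irv} showed how to decide in polynomial time whether there is one. Larger rooms make the problem harder. For rooms of size three, $\NP$-completeness was established by Ng and Hirschberg \cite{NH} for arbitrary preferences over pairs, by Huang \cite{Hua} for consistent preferences, and by Deineko and Woeginger \cite{DW} for metric preferences. Chen and Roy \cite{CR} proved hardness for every room size $k\geq3$ when the agents are points in the plane.

In 2021, McKay and Manlove \cite{MM} studied rooms of size three under additively separable preferences. They proved that deciding whether a stable matching exists is $\NP$-complete for binary valuations. If the valuations are also symmetric, so that they describe a friendship graph, they proved that a stable matching always exists and can be found in cubic time. They asked whether this extends to rooms of size $k\geq4$, and conjectured that both existence and tractability fail there.

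In 2023, Li, Micha, Nikolov and Shah \cite{LMNS} considered the same preferences, prescribing the number of rooms and allowing room sizes to differ by one. For three or more rooms they gave unstable instances in which the rooms have unequal sizes. They asked whether a stable partition into two rooms always exists. In 2026, Shah and Viswanathan \cite{SV} showed that every sufficiently large graph has such a partition that is stable up to a factor of $38/25$, leaving the exact question open.

In 2024, Levinger, Hazon, Simola and Azaria \cite{LHSA} studied the hedonic game in which rooms and deviating coalitions may have any size up to $k$. For weighted graphs they proved that deciding whether the core is non-empty is $\NP$-hard for every $k\geq3$. For unweighted graphs they showed that the core is non-empty when $k=3$, and left open whether it can be empty for any larger $k$. Their simulations of over 100 million games always found a partition in the core.

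To our knowledge, no unweighted graph without a stable outcome was previously known for any $k$, either for rooms of size exactly $k$ or for rooms of size at most $k$.

\subsubsection{Our contribution.}
We show that the existence theorem of McKay and Manlove fails for every $k\geq5$ (Section~\ref{sec:unmatched}). The examples are simple, but they rely on some agents being unmatched. Our main result removes this feature and establishes hardness: for $k=11$ and every $k\geq13$, deciding whether a stable matching exists is $\NP$-complete, even if $k$ divides the number of agents (Section~\ref{sec:fixed}). This proves the conjecture in full for all but eight values of $k$. We do not settle existence for $k=4$, or the complexity for $4\leq k\leq10$ and $k=12$.

We then answer the other two questions. For rooms of size at most $k$, the core can be empty and deciding non-emptiness is $\NP$-complete for every $k\geq18$ (Section~\ref{sec:bounded}). For every $p\geq2$, some graph has no stable partition into $p$ equal rooms (Section~\ref{sec:tworooms}).

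Each construction imitates the classical three-player majority game \cite{vNM}: two of three groups share a room, and the one with the worse share can deviate with the third. The difficulty is that the groups can split up and mix. The outline of our first reduction, in which gadgets use up a counted supply of spare agents, follows \cite{MM}. Graphs assembled from cliques were used by Aziz et al.\ \cite{FHG} to obtain fractional hedonic games with an empty core. Cliques together with random edges were used in \cite{SV} to show that a minimum bisection can be far from stable.

Section~\ref{sec:prelim} fixes the definitions and records one lemma.

\section{Preliminary definitions and results}
\label{sec:prelim}

Binary and symmetric valuations on a set $N$ of \emph{agents} are described by a simple graph $G=(N,E)$. The \emph{utility} $u_v(S)$ of a set $S\subseteq N$ to an agent $v$ is the number of neighbours of $v$ in $S$.

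A \emph{matching} is a collection of disjoint subsets of $N$, each of size exactly $k$. A \emph{$k$-bounded partition} is a partition of $N$ into sets of size at most $k$. In both cases we call the sets \emph{rooms}. If $M$ is a matching or a $k$-bounded partition, then $u_v(M)$ is the utility to $v$ of its room, or $0$ if $v$ is unmatched. A non-empty set $T$ is \emph{improving} for $M$ if $u_v(T)>u_v(M)$ for every $v\in T$.

A matching is \emph{stable} if it has no improving set of size exactly $k$. Extending the notation of \cite{MM}, we write $k$D-SR-SAS-BIN for the problem of deciding whether a given graph has a stable matching. A $k$-bounded partition is \emph{core stable} if it has no improving set of size at most $k$. For fixed $k$, both properties can be tested in polynomial time, so both existence problems belong to $\NP$.

An agent $v$ is \emph{saturated} if $u_v(M)=k-1$. Its room then consists of $v$ and $k-1$ neighbours of $v$. A \emph{leaf} of $v$ is an agent whose only neighbour is $v$.

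\begin{lemma}\label{lem:basic}
Let $M$ be a matching or a $k$-bounded partition.
\begin{enumerate}
\item[(a)] An improving set of size at most $k$ contains no saturated agent, no leaf of a saturated agent, and no agent that shares its room with all of its neighbours.
\item[(b)] If an agent with at least $2k$ leaves is not saturated, then there is an improving set of size exactly $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), agents of the first and third kinds cannot gain, and a leaf cannot gain without its neighbour. For (b), at most $k-2$ leaves of the agent share its room, and the others have utility $0$. The agent forms an improving set with $k-1$ of those others. \qed
\end{proof}

\section{Instances with unmatched agents}
\label{sec:unmatched}

We begin with instances in which only one room can be filled. For $k=5$ the instance consists of three disjoint triangles.

\begin{theorem}\label{thm:five}
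For every $k\geq5$ there is a graph on $2k-1$ agents with no stable matching.
\end{theorem}
\begin{proof}
Take three disjoint cliques whose sizes sum to $2k-1$ and differ by at most one. Since $k\geq5$, each has size at most $k-2$. Hence any two have total size at least $k+1$, and each has size at least $3$.

A matching $M$ has at most one room. Let $S$ be that room, or $S=\varnothing$ if there is none. At most one clique is contained in $S$. Name the cliques $C_1,C_2,C_3$ so that $C_1\subseteq S$ if there is such a clique, and so that $|S\cap C_1|$ is largest otherwise. Put $s_i=|S\cap C_i|$. Then $s_i<|C_i|$ for $i=2,3$. Also $s_2+s_3\leq k-2$, because $s_1\geq2$ unless $S$ is empty.

For $i=2,3$ let $r_i=\max\{s_i+1,2\}$, so that $r_i\leq|C_i|\leq k-2$. If either $r_i$ equals $2$ then $r_2+r_3\leq k$. Otherwise $r_2+r_3=s_2+s_3+2\leq k$. As $|C_2|+|C_3|>k$, there is a set $T\subseteq C_2\cup C_3$ of size $k$ with at least $r_i$ agents in $C_i$ for $i=2,3$. Each $v\in T\cap C_i$ satisfies
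\[
u_v(T)\geq r_i-1>\max\{s_i-1,0\}\geq u_v(M).
\]
Thus $T$ is improving. \qed
\end{proof}

\section{Rooms of fixed size}
\label{sec:fixed}

In this section $k=11$ or $k\geq13$, and we prove that $k$D-SR-SAS-BIN is $\NP$-complete. The reduction uses a gadget that has fewer than $2k$ agents but must occupy more than half of each of two rooms.

\subsection{The hexagadget}

Let $h=\lfloor k/2\rfloor$. Put $(a,b)=(h,2)$ if $k$ is odd and $(a,b)=(h-1,3)$ if $k$ is even. Put $\delta=2k-3h-6$. Then $\delta=h-4$ for odd $k$ and $\delta=h-6$ for even $k$, so our assumption on $k$ gives $\delta\geq1$. For both parities,
\begin{equation}\label{eq:par}
a+b=h+2,\quad 2a+b=k+1,\quad k+b=2h+3,\quad k+3b=3h+3-\delta .
\end{equation}

A \emph{hexagadget} $H$ consists of disjoint cliques $A_1,A_2,A_3$ of size $a$ and $B_1,B_2,B_3$ of size $b$. Every agent of $A_i$ is adjacent to every agent of $B_j$ whenever $i\neq j$, and there are no other edges. The six cliques thus form a hexagon, and $H$ has $3h+6=2k-\delta$ agents. A room is \emph{large for $H$} if it contains at least $h+1$ agents of $H$.

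\begin{lemma}\label{lem:large}
If a hexagadget $H$ is a connected component of $G$, then every stable matching in $G$ has at least two rooms that are large for $H$.
\end{lemma}
\begin{proof}
Suppose that a matching $M$ has at most one such room. Let $S$ be the set of agents of $H$ in that room, or $S=\varnothing$ if there is none. Every agent of $H$ outside $S$ has utility at most $h-1$.

Let $D_i=A_i\cup\bigcup_{j\neq i}B_j$ and $d_i=|S\cap D_i|$. An agent of $S\cap A_i$ has utility $d_i-1$. By the symmetry of $H$, assume that $d_1\geq d_2\geq d_3$. We have $D_1\cap D_2=B_3$. Moreover, each agent of $A_1\cup A_2\cup A_3$ lies in exactly one of the sets $D_i$, and each of the other $3b$ agents lies in exactly two. Hence, by (\ref{eq:par}),
\[
d_1+d_2\leq k+b=2h+3,\qquad d_1+d_2+d_3\leq k+3b\leq 3h+2 .
\]
It follows that $d_2\leq h+1$ and $d_3\leq h$.

Form $T$ from $A_2\cup B_1\cup A_3$ by deleting one agent of $A_3$. Then $|T|=2a+b-1=k$, and every member of $T$ gains.
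\begin{itemize}
\item An agent of $A_2$ has utility $a+b-1=h+1$ in $T$, and at most $h$ in $M$.
\item An agent of $T\cap A_3$ has utility $h$ in $T$, and at most $h-1$ in $M$.
\item An agent of $B_1$ has utility $k-1$ in $T$. If it were saturated in $M$, its room would be $S$ and would lie in $A_2\cup B_1\cup A_3$. This set is disjoint from $D_1$, so $d_1=0$ and hence $d_2=d_3=0$. That is impossible, since $S\neq\varnothing$.
\end{itemize}
Thus $M$ is not stable. \qed
\end{proof}

No room is large for two different hexagadgets, since $2(h+1)>k$. A stable matching of $k$ disjoint hexagadgets would therefore need $2k$ rooms, whereas there are only $k(2k-\delta)$ agents. This already gives an instance with no stable matching in which $k$ divides $|N|$.

The next lemma shows that $\delta$ spare agents suffice to stabilise a hexagadget. Fix $x\in A_2$ and split $H$ into
\[
S_H=A_1\cup B_3\cup(A_2\setminus\{x\}),\qquad R_H=A_3\cup B_1\cup B_2\cup\{x\}.
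\]
These sets have sizes $k$ and $k-\delta$ respectively.

\begin{lemma}\label{lem:split}
Let a hexagadget $H$ be a connected component of $G$. If $S_H$ is a room of a matching $M$ and $R_H$ is contained in another room, then no improving set of size $k$ meets $H$.
\end{lemma}
\begin{proof}
Let $T$ be an improving set of size $k$. The agents of $B_3$ are saturated, and those of $A_3$ share their room with all of their neighbours. So $T$ avoids $B_3\cup A_3$ by Lemma~\ref{lem:basic}(a). An agent of $B_1\cup B_2$ then has at most $a+b-1=h+1$ neighbours in $T$, and has at least this utility in $M$. So $T$ avoids $B_1\cup B_2$. An agent of $A_1\cup A_2$ then has at most $a-1<h$ neighbours in $T$. All of these agents except $x$ have utility at least $h$ in $M$, so $T$ avoids them. Finally $x\notin T$, as it has no neighbour in $T$. \qed
\end{proof}

\subsection{The reduction}

We reduce from \textsc{$K_k$-Factor}: given a graph $G_0$ with vertex set $W$, where $|W|=kq$, can $W$ be partitioned into $q$ cliques of size $k$? This problem is $\NP$-complete for each fixed $k\geq3$ \cite{KH}.

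Construct $G$ from $G_0$ by attaching $2k\delta$ new leaves to each agent of $W$ and adding $c=2k^2q$ disjoint hexagadgets. The number of new leaves is $2k^2q\delta=c\delta$, so
\begin{equation}\label{eq:count}
|N|=kq+c\delta+c(2k-\delta)=k(q+2c).
\end{equation}
The construction takes polynomial time.

\subsection{Correctness of the reduction: first direction}

\begin{lemma}\label{lem:first}
If $G_0$ has a $K_k$-factor, then $G$ has a stable matching in which every agent is matched.
\end{lemma}
\begin{proof}
Make each clique of the factor a room. For each hexagadget $H$, make $S_H$ a room and complete $R_H$ to a room with $\delta$ of the new leaves. This uses every agent exactly once. All agents of $W$ are saturated, so by Lemma~\ref{lem:basic}(a) an improving set of size $k$ contains neither them nor their leaves. By Lemma~\ref{lem:split} it meets no hexagadget, so no such set exists. \qed
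\end{proof}

\subsection{Correctness of the reduction: second direction}

\begin{lemma}\label{lem:second}
If $G$ has a stable matching, then $G_0$ has a $K_k$-factor.
\end{lemma}
\begin{proof}
Let $M$ be stable. By Lemma~\ref{lem:basic}(b), every agent of $W$ is saturated. Hence all of $W$ is matched, and no room meets both $W$ and a hexagadget. By Lemma~\ref{lem:large}, at least $2c$ different rooms are large for some hexagadget. By (\ref{eq:count}) there are at most $q+2c$ rooms in total, so at most $q$ rooms meet $W$. These rooms cover the $kq$ agents of $W$, so each consists of $k$ agents of $W$. As its members are saturated, each is a clique of $G_0$. \qed
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
For $k=11$ and for every fixed $k\geq13$, $k$D-SR-SAS-BIN is $\NP$-complete. This remains true if $k$ divides $|N|$ and every agent is required to be matched.
\end{theorem}
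\begin{proof}
Membership in $\NP$ was noted in Section~\ref{sec:prelim}. Hardness follows from (\ref{eq:count}) and Lemmas~\ref{lem:first} and~\ref{lem:second}. \qed
\end{proof}

\section{Rooms of bounded size}
\label{sec:bounded}

We now turn to $k$-bounded partitions, where $k\geq18$. The number of rooms is no longer limited, so a different gadget is needed.

\subsection{The sun gadget}

Let $y=k-7$, so that $y\geq11$. A \emph{sun gadget} $F$ consists of:
\begin{itemize}
\item a clique $X=X_1\cup X_2\cup X_3$ of size nine, where each $X_i$ has size three;
\item cliques $Y_1,Y_2,Y_3$ of size $y$, where every agent of $Y_i$ is adjacent to every agent of $X\setminus X_i$;
\item agents $z_1,z_2,z_3$, where $z_i$ is adjacent to the three agents of $X_i$.
\end{itemize}
There are no other edges. Write $Y=Y_1\cup Y_2\cup Y_3$ and $Q_i=Y_i\cup(X\setminus X_i)$. Each $Q_i$ is a clique of size $k-1$.

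Throughout this subsection, $F$ is an induced subgraph of $G$ and no agent of $X\cup Y$ has a neighbour outside $F$.

\begin{lemma}\label{lem:sun}
If $M$ is a core stable $k$-bounded partition of $G$, then some $z_i$ has utility at least $3$ but does not share its room with all of $X_i$.
\end{lemma}
\begin{proof}
Suppose instead that every $z_i$ with utility at least $3$ shares its room with all of $X_i$. We derive a contradiction in five steps.

\smallskip\noindent\emph{Step 1: each $Y_i$ lies mostly in one room.}
Since $Y_i$ is not improving, one of its members has utility at least $y-1$. The room $P_i$ of this agent satisfies $|P_i\cap Q_i|\geq y$. Writing $e_i=|P_i\cap X|$, we obtain
\begin{equation}\label{eq:stray}
|Y_i\setminus P_i|\leq e_i .
\end{equation}
The rooms $P_1,P_2,P_3$ are distinct. Indeed, $|Q_i\cap Q_j|=3$ for $i\neq j$, so a room equal to both $P_i$ and $P_j$ would have at least $2y-3>y+7=k$ members.

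Let $\{i,j,l\}=\{1,2,3\}$, and let $v\in X_i$ have room $R$. Allowing for $z_i$, we have $u_v(M)\leq|R\cap X|+|R\cap Y_j|+|R\cap Y_l|$. So (\ref{eq:stray}) gives
\begin{equation}\label{eq:bound}
u_v(M)\leq
\begin{cases}
y+e_j+e_l & \text{if } R\in\{P_j,P_l\},\\
|R\cap X|+e_j+e_l\leq 9 & \text{otherwise.}
\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 2: all high agents are in one room.}
Call an agent of $X$ \emph{high} if its utility is at least $k-2=y+5$. An agent of $X$ has only one neighbour outside $X\cup Y$, so the room of a high agent contains at least $y+5$ agents of $X\cup Y$. Two such rooms would together contain at least $2y+10$. However, some $P_i$ differs from both of them. They therefore contain at most $9-e_i$ agents of $X$, at most $e_i$ of $Y_i$, and at most $2y$ of $Y\setminus Y_i$. This is a total of at most $2y+9$, a contradiction.

\smallskip\noindent\emph{Step 3: locating the high agents.}
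Since $Q_i$ is not improving, one of its members has utility at least $k-2$. If an agent of $Y_i$ has this utility, then $Q_i$ lies within one room and all of $X\setminus X_i$ is high. In any case, $X\setminus X_i$ contains a high agent for each $i$.

By (\ref{eq:bound}), the room $P$ containing the high agents is one of $P_1,P_2,P_3$. By symmetry assume that $P=P_3$. Then (\ref{eq:bound}) shows that no agent of $X_3$ is high. Consequently $X_1$ and $X_2$ both contain high agents, and every agent of $Y_1\cup Y_2$ has utility less than $k-2$.

\smallskip\noindent\emph{Step 4: $|P\cap X|\geq7$ and $P\subseteq X\cup Y_3\cup\{z_1,z_2\}$.}
We first claim the following, for $\{i,j\}=\{1,2\}$.
\begin{quote}
$(\ast)$ If $X_i$ contains no saturated agent, then every $v\in Y_3\cup\{z_i\}$ has utility at least $3$.
\end{quote}
The set $Q_j\cup\{v\}=X_i\cup X_3\cup Y_j\cup\{v\}$ has size $k$. It gives utility $k-1$ to the agents of $X_i$, utility $k-2$ to those of $X_3\cup Y_j$, and utility $3$ to $v$. By Step~3 it would be improving if $u_v(M)<3$. This proves $(\ast)$.

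Suppose first that $X_1$ and $X_2$ both contain saturated agents. These agents are high and so lie in $P$. Thus $|P|=k=y+7$ and $P\subseteq X\cup Y_3$, as required.

Otherwise we may assume that $X_1$ contains no saturated agent. By $(\ast)$ and our initial supposition, $z_1$ shares a room with all of $X_1$. This room is $P$, as $X_1$ contains a high agent. Since $z_1$ has no neighbour in $X_2$, no agent of $X_2$ is saturated, and the same argument gives $X_2\cup\{z_2\}\subseteq P$.

A high agent of $X_1$ now has the non-neighbour $z_2$ in its room. So $|P|=k$, and this agent is adjacent to every other member of $P$. The same holds for a high agent of $X_2$, with $z_1$ in place of $z_2$. Hence $P\subseteq X\cup Y_3\cup\{z_1,z_2\}$. If $|P\cap X|=6$, then $P$ contains exactly $k-8=y-1$ agents of $Y_3$. The remaining agent of $Y_3$ has utility $0$, contrary to $(\ast)$. So $|P\cap X|\geq7$.

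\smallskip\noindent\emph{Step 5: an improving set.}
Let $T=X_3\cup Y_1\cup\{z_3\}$, which has size $y+4\leq k$. By Step~4, at most two agents of $X$ lie outside $P$, and $P$ is disjoint from $Y_1\cup\{z_3\}$.
\begin{itemize}
\item The agent $z_3$ has utility $3$ in $T$. It does not share its room with all of $X_3$, so by supposition it has utility at most $2$ in $M$.
\item An agent of $Y_1$ has utility $y+2$ in $T$, and at most $(y-1)+2$ in $M$.
\item An agent of $X_3$ has utility $y+3$ in $T$. Since $e_1+e_2\leq2$, it has utility at most $y+2$ in $M$ by (\ref{eq:bound}).
\end{itemize}
Thus $T$ is improving, a contradiction. \qed
\end{proof}

Taking $G=F$ in Lemma~\ref{lem:sun} shows that the sun gadget, which has $3k-9$ agents, has no core stable partition. It can be stabilised by satisfying $z_1$ elsewhere.

\begin{lemma}\label{lem:sunsplit}
Suppose that $z_2$ and $z_3$ have no neighbours outside $F$. Let $M$ be a $k$-bounded partition in which $z_1$ is saturated and $Q_3\cup\{z_2\}$, $X_3\cup Y_1\cup\{z_3\}$ and $Y_2$ are rooms. Then no improving set of size at most $k$ meets $F$.
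\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(a), such a set $T$ avoids $X_2\cup Y_3\cup\{z_1,z_2,z_3\}$. We exclude the other four classes in turn. An agent of $X_1$ has at most $y+5$ neighbours in $T$, so $T$ avoids $X_1$. An agent of $Y_1$ has at most $y+2$, so $T$ avoids $Y_1$. An agent of $X_3$ then has at most $y+2$, so $T$ avoids $X_3$. An agent of $Y_2$ then has at most $y-1$, so $T$ avoids $Y_2$. In each case the bound is at most the agent's utility in $M$. \qed
\end{proof}

\subsection{The reduction}

We reduce from \textsc{3-Dimensional Matching}, which is $\NP$-complete \cite{GJ}. We are given disjoint sets $U_1,U_2,U_3$ of size $q$ and a family of triples, each with one element from each set. The question is whether the family contains $q$ disjoint triples.

Every element of $U_1\cup U_2\cup U_3$ becomes an agent of $G$. For each $w\in U_1$, add a sun gadget $F_w$ whose agent $z_1$ is $w$. For each triple $t$, add a set $L_t$ of $k-3$ new agents and make $t\cup L_t$ a clique. Call the agents of $U_2$, $U_3$ and the sets $L_t$ \emph{anchors}, and attach $2k$ new leaves to each anchor.

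\begin{lemma}\label{lem:3dm}
The graph $G$ has a core stable $k$-bounded partition if and only if the family contains $q$ disjoint triples.
\end{lemma}
\begin{proof}
Given $q$ disjoint triples, make $t\cup L_t$ a room for each of them. Place every other anchor with $k-1$ of its own leaves, and leave the remaining leaves alone. Divide the rest of each $F_w$ as in Lemma~\ref{lem:sunsplit}. All anchors and all agents of $U_1$ are saturated, so the partition is core stable by Lemmas~\ref{lem:basic}(a) and~\ref{lem:sunsplit}.

Conversely, let $M$ be core stable. By Lemma~\ref{lem:basic}(b) every anchor is saturated. Let $w\in U_1$ have room $R$. In $F_w$, the neighbours of $z_2$ and $z_3$ are exactly $X_2$ and $X_3$. So Lemma~\ref{lem:sun} shows that $u_w(M)\geq3$ and $X_1\not\subseteq R$. Hence $R$ contains an anchor. This anchor is saturated, so $R$ is disjoint from $X_1$, and therefore $R$ contains at least three anchors.

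These anchors are pairwise adjacent. As $U_2$ and $U_3$ are independent sets, one of them, say $v$, lies in some $L_t$. No leaf of $v$ is in $R$, because the other anchors in $R$ are saturated. As $v$ is saturated, $R=t\cup L_t$. The rooms of the $q$ agents of $U_1$ thus yield $q$ disjoint triples. \qed
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:bounded}
For every fixed $k\geq18$, there is a graph with no core stable $k$-bounded partition, and deciding whether a given graph has such a partition is $\NP$-complete.
\end{theorem}
\begin{proof}
The sun gadget is such a graph. The decision problem belongs to $\NP$, and the reduction takes polynomial time and is correct by Lemma~\ref{lem:3dm}. \qed
\end{proof}

\section{A fixed number of rooms}
\label{sec:tworooms}

Finally, we prescribe the number $p\geq2$ of rooms and allow $k$ to be large. Let $s\geq2^{17}$ be a power of two, and put $k=28s$ and $m=16s$. Since $m$ is a power of two, Sylvester's construction gives a Hadamard matrix of order $m$. This is a $\pm1$ matrix with pairwise orthogonal rows and pairwise orthogonal columns.

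Take disjoint cliques $A_1,A_2,A_3$ of size $m$, and let $A$ be their union. For each $i<j$, index the rows of the matrix by $A_i$ and its columns by $A_j$. Write $\sigma(v,w)=\sigma(w,v)$ for the entry indexed by $v\in A_i$ and $w\in A_j$, and join $v$ and $w$ if this entry is $+1$. Add $pk-3m$ isolated agents to obtain a graph $G$ on $pk$ agents.

For $v\in A_i$ and $U\subseteq N$, let $\Delta_v(U)$ be the sum of $\sigma(v,w)$ over all $w\in U\cap(A\setminus A_i)$. If also $v\in U$, then
\begin{equation}\label{eq:score}
2u_v(U)+2=|U\cap A_i|+|U\cap A|+\Delta_v(U).
\end{equation}
The last term is small for almost all $v$, by the standard second-moment argument for Hadamard matrices.

\begin{lemma}\label{lem:had}
For every $U\subseteq N$ and every $i$, at most $2^{14}$ agents $v\in A_i$ satisfy $|\Delta_v(U)|\geq s/4$.
\end{lemma}
\begin{proof}
For $j\neq i$, orthogonality gives $\sum_{v\in A_i}\Delta_v(U\cap A_j)^2=m|U\cap A_j|\leq m^2$. Hence $\sum_{v\in A_i}\Delta_v(U)^2\leq4m^2=2^{14}(s/4)^2$. \qed
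\end{proof}

\begin{theorem}\label{thm:two}
For every $p\geq2$ there are an integer $k$ and a graph on $pk$ agents with no stable matching. In particular, some graph has no stable partition into two equal rooms.
\end{theorem}
\begin{proof}
Let $M$ be a matching in the graph $G$ above. Let $R$ and $R'$ be the rooms containing the largest and second largest numbers of agents of $A$, taking a set to be empty if there is no such room. Since $|A|=48s$, we have $|R'\cap A|\leq24s$, and every other room contains at most $16s$ agents of $A$. Equation (\ref{eq:score}) and Lemma~\ref{lem:had} hold for all three cliques, so we may renumber them to have $|R\cap A_1|\geq|R\cap A_2|\geq|R\cap A_3|$. Then $|R\cap A_2|\leq14s$ and $|R\cap A_3|\leq12s$.

Let $U$ consist of any $15s+s/2$ agents of $A_2$ and any $13s+s/2$ agents of $A_3$. Call $v\in A$ \emph{exceptional} if any of $|\Delta_v(R)|$, $|\Delta_v(R')|$ and $|\Delta_v(U)|$ is at least $s/4$. By Lemma~\ref{lem:had}, each clique has at most $3\cdot2^{14}\leq s/2$ exceptional agents. Form $T$ by deleting $s/2$ agents from each of $U\cap A_2$ and $U\cap A_3$, including all the exceptional ones. Then $|T|=k$, and every $v\in T$ has $\Delta_v(T)\geq\Delta_v(U)-s/2>-3s/4$. By (\ref{eq:score}),
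\[
2u_v(T)+2>
\begin{cases}
42s+s/4 & \text{if } v\in T\cap A_2,\\
40s+s/4 & \text{if } v\in T\cap A_3.
\end{cases}
\]
We now bound $2u_v(M)+2$ for $v\in T$, again using (\ref{eq:score}).
\begin{itemize}
\item If $v\in R\cap A_2$, it is less than $14s+28s+s/4=42s+s/4$.
\item If $v\in R\cap A_3$, it is less than $12s+28s+s/4=40s+s/4$.
\item If $v\in R'$, it is less than $16s+24s+s/4=40s+s/4$.
\item Otherwise $u_v(M)\leq16s-1$, so it is at most $32s$.
\end{itemize}
Thus $T$ is improving and $M$ is not stable. \qed
\end{proof}

In the terminology of \cite{LMNS,SV}, the case $p=2$ gives a graph with no balanced $2$-partition in the $(1,0)$-core.

\section{Open questions}

We have shown that binary and symmetric preferences do not guarantee stability, whether the room size is fixed, the room size is bounded, or the number of rooms is prescribed. The following questions remain.
\begin{itemize}
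\item[\textbullet] Does every graph have a stable matching when $k=4$? By \cite{MM} and Theorem~\ref{thm:five}, this is the only $k\geq3$ for which the answer is unknown.
\item[\textbullet] Is $k$D-SR-SAS-BIN $\NP$-complete for $5\leq k\leq10$ and for $k=12$? For these values we also do not know whether a stable matching must exist when $k$ divides $|N|$.
\item[\textbullet] What is the least $k$ for which some graph has no core stable $k$-bounded partition? By \cite{LHSA} and Theorem~\ref{thm:bounded}, it lies between $4$ and $18$.
\item[\textbullet] The graph in Theorem~\ref{thm:two} has millions of agents. How small can an example with two rooms be?
\end{itemize}

\end{document}
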